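\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{\bf Essential Actions and Payoff Uniqueness in Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the sender's lowest equilibrium payoff in Bayesian persuasion with arbitrary compact metrizable action and state spaces. It equals her persuasion value once every action the receiver can replace by a lottery is deleted and ties among duplicate actions are resolved against her. Hence, the ``potentially unique best response'' condition of Lipnowski, Ravid, and Shishkin yields payoff uniqueness with no finiteness assumption, and is also necessary when there are no duplicates. We further show that uniqueness is generic in infinite models, and determine exactly when the exceptional set of receiver objectives can be chosen independently of the prior.
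\end{abstract}

\section{The Setup}

The persuasion value of \citet{KG} is computed on the premise that an indifferent receiver does what the sender wants. \citet{LRS}, hereafter LRS, ask when the sender earns this value in every equilibrium. Their main theorem gives sufficient conditions, which hold generically if there are finitely many states and actions. In this paper, we give an exact answer for all compact metrizable spaces, and settle the corresponding genericity question.

We use the model of LRS. A sender (S, she) publicly chooses an experiment about a state $\theta\in\Theta$ with prior $\mu_0$. A receiver (R, he) sees the resulting message and takes an action $a\in A$. The spaces $A$ and $\Theta$ are compact and metrizable, each with at least two points, and the objectives $u_S,u_R\colon A\times\Theta\to\R$ are continuous.\footnote{The message space is Polish, and is either uncountable or, when $\Theta$ is finite, at least as large as $\Theta$. Spaces of probability measures carry the weak* topology.} We extend objectives to mixed actions and beliefs by taking expectations. Let $A_R^*(\mu)=\argmax_{a\in A}u_R(a,\mu)$, and let
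\[
v(\mu)=\max_{a\in A_R^*(\mu)}u_S(a,\mu),\qquad w(\mu)=\min_{a\in A_R^*(\mu)}u_S(a,\mu).
\]
The set $\I(\mu_0)$ of \textbf{information policies} consists of all $p\in\Delta\Delta\Theta$ with barycenter $\mu_0$. Each of them is concentrated on $\Delta\Theta_0$, where $\Theta_0=\supp\mu_0$. For bounded Borel $f$, put $\hat f(\mu_0)=\sup_{p\in\I(\mu_0)}\int f\dd p$. Proposition~0 of LRS, which they credit to Wu for finite $\Theta$, says that S's perfect Bayesian equilibrium payoffs form the interval $[\hat w(\mu_0),\hat v(\mu_0)]$. This is the only fact about equilibrium that we need.

To state the theorem we improve, we recall two definitions from LRS. A set $D\subseteq\Delta\Theta$ is \textbf{persuasion sufficient} if $\hat v(\mu_0)$ is the supremum of $\int v\dd p$ over information policies concentrated on Borel subsets of $D$. Next, let $A^U$ be the set of actions that are R's only best response to some belief in $\Delta\Theta_0$. The \textbf{potentially unique best response (PUBR)} property holds at $\mu$ if
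\[
v(\mu)=\sup\{u_S(a,\mu):a\in A_R^*(\mu)\cap A^U\}.
\]
Theorem~1 of LRS says S's payoff is unique if PUBR holds on a persuasion-sufficient set and one of $A,\Theta$ is finite. When both are infinite, it requires a strong form of PUBR, in which the beliefs that single out the relevant actions are bounded above by multiples of $\mu$.

An example suggests what the exact answer should be. A defendant is guilty with probability $\frac14$. A judge earns $1$ from a correct verdict and $0$ from a wrong one, and can instead impose a settlement worth $\frac12$ to him in either state. The prosecutor values acquittal at $0$, conviction at $1$, and settlement at $2$. With favorable tie-breaking, she induces the beliefs $0$ and $\frac12$ and earns $1$. But a coin toss between the two verdicts serves the judge as well as settling does, so no evidence can force him to settle. The prosecutor can guarantee only $\frac12$, which is her persuasion value when settlement is unavailable.

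Theorem~\ref{main} shows that such replaceable actions, along with exact duplicates, account for the whole gap between S's best and worst equilibria in every model. Both theorems of LRS follow in sharper form. Theorem~\ref{generic} then shows that, for a residual set of R objectives, S's payoff is unique for every S objective and every full-support prior. It also identifies exactly the spaces on which one can drop the full-support requirement or use a measure-theoretic notion of genericity.

\paragraph{Related literature}
Apart from LRS, the closest paper is \citet{GHS}. With finitely many states and actions, they give necessary and sufficient conditions for robustness to tie-breaking, one of them in terms of a special tie-breaking rule, and prove that this robustness is equivalent to continuity of S's value in R's objective. Earlier, \citet{vSZ} computed the leader's lowest equilibrium payoff in finite leadership games from full-dimensional best-reply regions and payoff-equivalent replies. We therefore claim no novelty for the finite case of Theorem~\ref{main}, which is also akin to the refined best replies of \citet{BHK}. In infinite models, every best-reply region may have empty interior, and the actions that matter need not be uniquely optimal at any belief.

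Several of our tools are borrowed. From LRS we take the device of perturbing posteriors and restoring the prior with one rare message, as well as a knife-edge argument for finite action sets. The minimax step in Lemma~\ref{lex} is the familiar link between dominance and best responses \citep[e.g.,][]{Pearce}. Adding a small multiple of the leader's objective to the follower's is Molodtsov's method from bilevel optimization \citep[see][]{LM}. Our counterexamples to prevalence are in the spirit of the infinite-dimensional counterexample to Sard's theorem by \citet{Kupka}.

\section{The Lowest Equilibrium Payoff}\label{sec:lowest}

We begin with a property of actions that depends only on R's objective and the support of the prior.

\begin{definition}
Actions $a$ and $b$ are \textbf{duplicates} if $u_R(a,\cdot)=u_R(b,\cdot)$ on $\Theta_0$. Let $[a]$ denote the compact set of duplicates of $a$, including $a$ itself. Say $a$ is \textbf{replaceable} if some $\alpha\in\Delta A$ whose support is disjoint from $[a]$ has
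\[
u_R(\alpha,\theta)\geq u_R(a,\theta)\quad\text{for all }\theta\in\Theta_0.
\]
Otherwise, say $a$ is \textbf{essential}. Let $A^E$ denote the set of essential actions.
\end{definition}

Define the \textbf{reduced value function} on $\Delta\Theta_0$ by
\[
r(\mu)=\sup_{a\in A_R^*(\mu)\cap A^E}\ \min_{b\in[a]}u_S(b,\mu).
\]
In words, S picks an essential best response, and R then picks the duplicate of it that she likes least. We show in the appendix that every belief in $\Delta\Theta_0$ has an essential best response, so that $w\leq r\leq v$, and that $r$ is Borel. If no two distinct actions are duplicates, $r$ is the usual S-favorable value function of the model with action set $A^E$.

\begin{theorem}[The reduction theorem]\label{main}
S's lowest equilibrium payoff is
\[
\hat w(\mu_0)=\hat r(\mu_0).
\]
Moreover, this payoff is the supremum of $\int w\dd p$ over those finitely supported information policies for which, at each supported belief, all of R's best responses are duplicates of one another.
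\end{theorem}

For intuition, suppose S mixes a little of a belief $\nu$ into a posterior $\mu$. As the weight on $\nu$ vanishes, R's choices accumulate on those best responses to $\mu$ that do best under $\nu$. So S can, in effect, name the belief by which R breaks his ties. The minimax theorem shows that this power is worth exactly $r(\mu)$. Since S need not make any single action uniquely optimal, little is lost by changing $\nu$ slightly. She can therefore use a belief with bounded density relative to the prior, which makes the perturbation feasible at a vanishing cost. The theorem's second claim comes from the generic differentiability of R's payoff as a function of the experiment.

\section{Equilibrium Payoff Uniqueness}\label{sec:unique}

Theorem~\ref{main} removes the finiteness hypothesis from the PUBR theorem and supplies a converse.

\begin{corollary}[Exact conditions for uniqueness]\label{iff}
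S has a unique equilibrium payoff if and only if $\hat r(\mu_0)=\hat v(\mu_0)$. In particular, her payoff is unique whenever PUBR holds on a persuasion-sufficient set. If no two distinct actions are duplicates, the following are equivalent:
\begin{enumerate}[(i)]
\item S has a unique equilibrium payoff.
\item Deleting all replaceable actions leaves S's (supremum) persuasion value unchanged.
\item PUBR holds on some persuasion-sufficient set.
\item The set $\{\mu\in\Delta\Theta_0:|A_R^*(\mu)|=1\}$ is persuasion sufficient.
\end{enumerate}
\end{corollary}

Strong PUBR implies PUBR on $\Delta\Theta_0$, so the corollary contains both parts of Theorem~1 of LRS. They treat one-dimensional (``ordered'') models in a separate theorem. Those models satisfy the hypotheses on preferences in the next result, which gives their reduced value function explicitly.

\begin{corollary}[Ordered models]\label{ordered}
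Suppose $A,\Theta\subseteq\R$, the function $u_R$ has strictly increasing differences, and $v(\mu)$ is always attained at R's highest or lowest best response. Let $\theta_L=\min\Theta_0$ and $\theta_H=\max\Theta_0$ be distinct. Then $r=v$ on $\Delta\Theta_0\setminus\{\delta_{\theta_L},\delta_{\theta_H}\}$, while
\[
r(\delta_{\theta_L})=u_S\big(\max A_R^*(\delta_{\theta_L}),\theta_L\big),\qquad
r(\delta_{\theta_H})=u_S\big(\min A_R^*(\delta_{\theta_H}),\theta_H\big).
\]
Consequently, $\hat v(\mu_0)-\hat w(\mu_0)\leq\sum_{\theta\in\{\theta_L,\theta_H\}}\mu_0(\{\theta\})\,[v(\delta_\theta)-r(\delta_\theta)]$.
\end{corollary}

Theorem~2 of LRS assumes that each extreme state either has no prior mass or has a unique best response, in which case this bound is zero.

We close the section with two examples. The first shows that essentiality can be easy to check where PUBR fails.

\begin{example}
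Let $\Theta=[0,1]^n$ with a full-support prior. R announces a forecast $x\in\Theta$ and picks a site $i$ from a compact set $I\subseteq\Theta$, earning $-\|x-\theta\|^2-\|i-\theta\|^2$. At a belief with mean $m$, his best responses are the pairs $(m,i)$ with $i$ nearest to $m$. If there are several, none lies in $A^U$, so PUBR fails at every tie. Yet a lottery that does as well as $(m,i)$ in all states must be supported on these best responses, and each $(m,j)$ with $j\neq i$ does strictly worse in state $i$. Thus every best response is essential and has no other duplicate. So $r=v$, and S's payoff is unique whatever her objective.
\end{example}

The second shows that the restriction on duplicates is needed for (iii) and (iv) to be necessary, and that the supremum defining $\hat r$ need not be attained.

\begin{example}
Let $\Theta=\{0,1\}$ with a uniform prior, and let $A=([0,1]\times\{1\})\cup([0,\frac12]\times\{0\})$. Action $(x,i)$ gives R the payoff $-(x-\theta)^2$ and gives S the payoff $i$. Then $v\equiv1$ and $r(\mu)=\mathbf 1_{\mu(1)>1/2}$. Hence $\hat r(\mu_0)=1$, and S's payoff is unique. But PUBR holds only where $\mu(1)>\frac12$, and no information policy is concentrated there.
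\end{example}

\section{Generic Uniqueness}\label{sec:generic}

Proposition~2 of LRS shows that, in finite models, an open, dense, full-measure set of R objectives gives uniqueness for all priors and all S objectives. We now ask how much of this conclusion survives in general.

Let $\CC$ be the Banach space of continuous functions on $A\times\Theta$. A subset is \textbf{residual} if it contains a dense $G_\delta$. It is \textbf{shy} if it lies in a Borel set all of whose translates are null for some one compactly supported probability measure, and \textbf{prevalent} if its complement is shy \citep{HSY}. In finite dimensions, prevalence means full Lebesgue measure. Given a set $\mathcal P$ of priors, let $\UU(\mathcal P)$ be the set of $u_R\in\CC$ such that S has a unique equilibrium payoff for every $\mu_0\in\mathcal P$ and every $u_S\in\CC$.

\begin{theorem}[Generic uniqueness in general models]\label{generic}
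The following table gives necessary and sufficient conditions for $\UU(\mathcal P)$ to be residual and to be prevalent.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$\mathcal P$ & Residual & Prevalent\\\hline
Any single prior & always & always\\
All full-support priors & always & $\Theta$ finite, or $A$ countable\\
All priors & $\Theta$ totally disconnected & $\Theta$ finite, or $A$ finite and $\Theta$ countable
\end{tabular}
\end{center}
Here, countable sets include finite ones.
\end{theorem}

The first row rests on a monotonicity property. If we add a positive multiple of $u_S$ to $u_R$, then S's new worst equilibrium is at least as good as her old best one. Hence, multiplicity occurs at only countably many points of any line parallel to $u_S$.

This argument cannot handle uncountably many priors at once, and so for the second row we use Theorem~\ref{main}. We show that, for a residual set of objectives, every best response is essential and has no other duplicate. This property is the same for all full-support priors. It need not be prevalent, however. When $A$ and $\Theta$ are rich enough, one can build an objective with so many near-ties that every perturbation from a given compact set turns one of them into an exact tie that S cannot break.

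\begin{remark}\label{extras}
The proof of the first row gives two further conclusions. First, S's payoff is unique if and only if $\hat v(\mu_0)$, viewed as a function of R's objective, is continuous at $u_R$. This extends one of the equivalences of \citet{GHS} beyond finite models. Second, the first row remains true if R's objective ranges over any separable Banach space embedded continuously and densely in $\CC$, such as the $C^k$ functions when $A$ and $\Theta$ are cubes.
\end{remark}

\appendix
\section{Proofs}

Throughout, $d$ is a compatible metric on $A$, the norm on functions is the supremum norm, and $t_+=\max\{t,0\}$. By Berge's theorem, $A_R^*$ has a closed graph, $v$ is upper semicontinuous, and $w$ is lower semicontinuous, all jointly in $(u_R,\mu)$. We often use the following observation:
\begin{equation}\label{obs}
a\in A_R^*(\mu)\ \text{ and }\ u_R(\alpha,\mu)\geq u_R(a,\mu)\quad\Longrightarrow\quad\supp\alpha\subseteq A_R^*(\mu).
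\end{equation}

\subsection{Proofs for Section~\ref{sec:lowest}}

For $\mu,\nu\in\Delta\Theta_0$, define
\[
T(\mu,\nu)=\argmax_{a\in A_R^*(\mu)}u_R(a,\nu),\qquad \ell(\mu,\nu)=\min_{b\in T(\mu,\nu)}u_S(b,\mu).
\]

\begin{lemma}\label{lex}
Let $\mu,\nu\in\Delta\Theta_0$. Then:
\begin{enumerate}[(a)]
\item Some $a\in A^E$ has $[a]\subseteq T(\mu,\nu)$.
\item $r(\mu)=\sup_{\nu'\in\Delta\Theta_0}\ell(\mu,\nu')$.
\item $\liminf_{\lambda\searrow0}w\big((1-\lambda)\mu+\lambda\nu\big)\geq\ell(\mu,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(\tau_n)$ be a dense sequence in $\Theta_0$. Put $T_0=T(\mu,\nu)$ and $T_n=\argmax_{b\in T_{n-1}}u_R(b,\tau_n)$. These nested nonempty compact sets have a common element $a$. By continuity of $u_R$, their intersection is $[a]$. Suppose $u_R(\alpha,\cdot)\geq u_R(a,\cdot)$ on $\Theta_0$. By \eqref{obs}, $\alpha$ is concentrated on $A_R^*(\mu)$. Since $a$ maximizes $u_R(\cdot,\nu)$ on that set and $u_R(\alpha,\nu)\geq u_R(a,\nu)$, we get $\alpha(T_0)=1$. In the same way, $\alpha(T_{n-1})=1$ implies $\alpha(T_n)=1$. Hence $\alpha([a])=1$, and so $a$ is essential.

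(b) Part (a) gives $\ell(\mu,\nu')\leq r(\mu)$ for every $\nu'$. Conversely, take $a\in A_R^*(\mu)\cap A^E$ and $c<\min_{b\in[a]}u_S(b,\mu)$. It suffices to find $\nu'$ such that $T(\mu,\nu')$ misses the compact set $F=\{b\in A:u_S(b,\mu)\leq c\}$. We may assume $F\neq\emptyset$. The minimax theorem for continuous games on compact spaces gives
\[
\min_{\nu'\in\Delta\Theta_0}\max_{b\in F}\,[u_R(b,\nu')-u_R(a,\nu')]
=\max_{\alpha\in\Delta F}\min_{\theta\in\Theta_0}\,[u_R(\alpha,\theta)-u_R(a,\theta)].
\]
The right side is negative, because $a$ is essential and $F\cap[a]=\emptyset$. Under a minimizing $\nu'$, the action $a\in A_R^*(\mu)$ is strictly better than every element of $F$, as required.

(c) Take $\lambda_n\searrow0$ along which the limit inferior is attained. Let $b_n$ be a best response attaining $w$ at $(1-\lambda_n)\mu+\lambda_n\nu$. Passing to a subsequence, $b_n\to b\in A_R^*(\mu)$. Fix $a\in T(\mu,\nu)$. Since $u_R(b_n,\mu)\leq u_R(a,\mu)$, optimality of $b_n$ forces $u_R(b_n,\nu)\geq u_R(a,\nu)$. Thus $b\in T(\mu,\nu)$, and the limit inferior equals $u_S(b,\mu)\geq\ell(\mu,\nu)$.
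\end{proof}

\begin{lemma}\label{countable}
There are beliefs $\nu_1,\nu_2,\ldots$, each bounded above by some multiple of $\mu_0$, such that $r=\sup_k\ell(\cdot,\nu_k)$. Each $\ell(\cdot,\nu_k)$ is Borel, and hence so is $r$.
\end{lemma}

\begin{proof}
The beliefs bounded by a multiple of $\mu_0$ form a convex set. Its closure contains $\delta_\theta$ for each $\theta\in\Theta_0$, as one sees by conditioning $\mu_0$ on small balls around $\theta$. So the set is dense in $\Delta\Theta_0$, and it contains a dense sequence $(\nu_k)$. Since $\ell(\mu,\cdot)$ is lower semicontinuous by Berge's theorem, Lemma~\ref{lex}(b) gives $r=\sup_k\ell(\cdot,\nu_k)$.

Now fix $\nu$. The function $m(\mu)=\max_{a\in A_R^*(\mu)}u_R(a,\nu)$ is upper semicontinuous. For $c\in\R$, the set $\{\mu:\ell(\mu,\nu)\leq c\}$ is the preimage, under the Borel map $\mu\mapsto(\mu,m(\mu))$, of the compact set
\[
\big\{(\mu,u_R(b,\nu)):\mu\in\Delta\Theta_0,\ b\in A_R^*(\mu),\ u_S(b,\mu)\leq c\big\}.
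\]
It is therefore Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lex}(a) implies $w\leq r$, so $\hat w(\mu_0)\leq\hat r(\mu_0)$. For the reverse inequality, fix $p\in\I(\mu_0)$ and $N\in\N$. Choose $C>0$ with $\nu_k\leq C\mu_0$ for all $k\leq N$. Let $\kappa(\mu)$ be the least $k\leq N$ that maximizes $\ell(\mu,\nu_k)$; this map is Borel. For $\lambda\in(0,1)$, put
\[
\varphi_\lambda(\mu)=(1-\lambda)\mu+\lambda\nu_{\kappa(\mu)},
\]
and let $q_\lambda$ be the distribution of $\varphi_\lambda$ under $p$. Its barycenter $m_\lambda$ satisfies $m_\lambda\leq(1+\lambda C)\mu_0$. Hence
\[
\mu_\lambda=\frac{(1+\lambda C)\mu_0-m_\lambda}{\lambda C}\in\Delta\Theta_0
\qquad\text{and}\qquad
\frac{q_\lambda+\lambda C\,\delta_{\mu_\lambda}}{1+\lambda C}\in\I(\mu_0).
\]
It follows that
\[
(1+\lambda C)\,\hat w(\mu_0)\geq\int w\circ\varphi_\lambda\dd p-\lambda C\|u_S\|.
\]
Letting $\lambda\searrow0$, Fatou's lemma and Lemma~\ref{lex}(c) give $\hat w(\mu_0)\geq\int\max_{k\leq N}\ell(\cdot,\nu_k)\dd p$. Letting $N\to\infty$, Lemma~\ref{countable} and monotone convergence give $\hat w(\mu_0)\geq\int r\dd p$. Thus $\hat w(\mu_0)=\hat r(\mu_0)$.

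For the second claim, fix $c<\hat w(\mu_0)$ and $p\in\I(\mu_0)$ with $\int w\dd p>c$. We make three arbitrarily small changes to $p$. Each preserves this strict inequality, because $w$ is bounded and lower semicontinuous.

First, metrize $\Delta\Theta_0$ so that closed balls are convex, partition it into finitely many Borel cells of small diameter, and pool the beliefs in each cell of positive probability. We may thus take $p=\sum_{j=1}^Jp_j\delta_{\mu_j}$, where all $p_j>0$ and, allowing repetitions, $J\geq2$.

Second, move every $\mu_j$ the same small fraction of the way to $\mu_0$. Then $p_j\mu_j=f_j\mu_0$, where the densities $f_j$ sum to one and are bounded below by some $\delta>0$.

Third, consider the separable Banach space $H=\{h\in C(\Theta_0)^J:\sum_jh_j=0\}$. If $h\in H$ has $\max_j\|h_j\|<\delta$, the measures $(f_j+h_j)\mu_0$ are positive and sum to $\mu_0$. Normalizing them defines an information policy $p^h$, and $p^h\to p$ as $h\to0$. The function
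\[
\Phi(h)=\sum_{j=1}^J\max_{a\in A}\int u_R(a,\cdot)\,(f_j+h_j)\dd\mu_0
\]
is convex and continuous on $H$. Mazur's theorem says that a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$ \citep[Theorem~1.20]{Phelps}. So we can choose a small $h$ at which $\Phi$ has only one subgradient.

If $a_j$ is a best response to the $j$th belief of $p^h$ for each $j$, then $k\mapsto\sum_j\int u_R(a_j,\cdot)k_j\dd\mu_0$ is a subgradient of $\Phi$ at $h$. Hence, any two best responses $a,b$ to the $j$th belief have
\[
\int[u_R(a,\cdot)-u_R(b,\cdot)]\,k_j\dd\mu_0=0\quad\text{for all }k\in H.
\]
Since $J\geq2$, we can take $k_j=u_R(a,\cdot)-u_R(b,\cdot)$. This continuous function therefore vanishes on $\Theta_0$, so $a$ and $b$ are duplicates. The policy $p^h$ has the required form.
\end{proof}

\subsection{Proofs for Section~\ref{sec:unique}}

\begin{proof}[Proof of Corollary~\ref{iff}]
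The first claim is immediate from Theorem~\ref{main}. By \eqref{obs}, each $a\in A^U$ is essential and has $[a]=\{a\}$. So $r(\mu)=v(\mu)$ whenever PUBR holds at $\mu\in\Delta\Theta_0$. This gives the second claim, and with it (iii)$\Rightarrow$(i).

Now suppose no two distinct actions are duplicates. Then (i)$\Leftrightarrow$(ii) restates the first claim. If (i) holds, the last part of Theorem~\ref{main} approximates $\hat v(\mu_0)$ by policies supported on beliefs with a single best response, which gives (iv). Finally, PUBR holds at every such belief in $\Delta\Theta_0$, so (iv)$\Rightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ordered}]
Strictly increasing differences rules out distinct duplicates. Let $\mu\in\Delta\Theta_0$, and suppose $\alpha$ replaces $a=\max A_R^*(\mu)$. By \eqref{obs}, $\alpha$ is supported on actions below $a$, so $u_R(a,\cdot)-u_R(\alpha,\cdot)$ is strictly increasing. This function is nonpositive on $\Theta_0$ and has a nonnegative $\mu$-integral. Hence $\mu=\delta_{\theta_H}$. Symmetrically, $\min A_R^*(\mu)$ is essential unless $\mu=\delta_{\theta_L}$. So $r=v$ away from these two beliefs.

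At $\delta_{\theta_H}$, the lowest best response is essential, and by increasing differences it replaces every other best response. This gives the formula for $r(\delta_{\theta_H})$, and the one for $r(\delta_{\theta_L})$ is symmetric. The bound follows from Theorem~\ref{main}, since every $p\in\I(\mu_0)$ has $p(\{\delta_\theta\})\leq\mu_0(\{\theta\})$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:generic}}

Countable unions of shy sets are shy, and shy sets have empty interior \citep{HSY}. Two more facts follow directly from the definition. A Borel set is shy if it has countable intersection with every line parallel to a given nonzero vector. A set is not shy if it contains a translate of every compact set.

\begin{lemma}\label{oneprior}
For each prior $\mu_0$, the set $\UU(\{\mu_0\})$ is residual and prevalent. Moreover, the claims of Remark~\ref{extras} hold.
\end{lemma}

\begin{proof}
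Fix a nonzero $u_S$. Write $V(u)$ and $W(u)$ for $\hat v(\mu_0)$ and $\hat w(\mu_0)$ when R's objective is $u$. Applying the portmanteau theorem to $\delta_u\otimes p$ shows that $\int v\dd p$ is upper semicontinuous, and $\int w\dd p$ lower semicontinuous, in $(u,p)$. Hence $W$ is lower semicontinuous and, since $\I(\mu_0)$ is compact, $V$ is upper semicontinuous.

Let $s<t$. Suppose $a$ and $b$ are best responses to $\mu$ under $u+su_S$ and $u+tu_S$, respectively. Adding the two optimality inequalities yields $(t-s)[u_S(b,\mu)-u_S(a,\mu)]\geq0$. Therefore,
\begin{equation}\label{mono}
V(u+su_S)\leq W(u+tu_S).
\end{equation}
So the intervals $[W(u+tu_S),V(u+tu_S)]$, $t\in\R$, have disjoint interiors, and only countably many are nondegenerate. Each closed set $\{V-W\geq1/n\}$ is thus shy, and hence nowhere dense. Take the union of these sets over all $n$ and over a countable dense set of nonzero $u_S$. Outside this union, uniqueness holds for every $u_S$, because $\hat v(\mu_0)$ and $\hat w(\mu_0)$ are $1$-Lipschitz in $u_S$.

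The same argument works in a continuously and densely embedded Banach space, if we draw the countable set of S objectives from that space. Finally, if $V(u)=W(u)$, then $V\geq W$ and the two semicontinuity properties make $V$ continuous at $u$. Conversely, if $V$ is continuous at $u$, then \eqref{mono} with $t=0$ and $s\nearrow0$ gives $V(u)\leq W(u)$.
\end{proof}

Given an R objective $u$, call $(a,\mu,\alpha)\in A\times\Delta\Theta\times\Delta A$ a \textbf{defect} if $a$ is a best response to $\mu$, $a\notin\supp\alpha$, and $u(\alpha,\cdot)\geq u(a,\cdot)$ on $\supp\mu$. Call the defect \textbf{global} if this inequality holds on all of $\Theta$. Let $\GG$ be the set of objectives with no global defect, and $\GG^*$ the set with no defect.

\begin{lemma}\label{defects}
Objectives in $\GG$ give uniqueness for all $u_S$ and all full-support priors. Objectives in $\GG^*$ do so for all priors. Moreover:
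\begin{enumerate}[(a)]
\item $\GG$ is prevalent if $A$ is countable, and $\GG^*$ is prevalent if $A$ is finite and $\Theta$ is countable.
\item $\GG$ is always residual, and $\GG^*$ is residual if $\Theta$ is totally disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
For the objectives and priors in question, every best response $a$ to a belief in $\Delta\Theta_0$ is essential and has $[a]=\{a\}$. So $r=v$, and Theorem~\ref{main} gives uniqueness.

(a) We adapt the argument for Proposition~2 of LRS. Given $a\in A$ and nonempty compact sets $F\subseteq A\setminus\{a\}$ and $B\subseteq\Theta$, define the continuous function
\[
\phi_{a,F,B}(u)=\max_{\alpha\in\Delta F}\min_{\theta\in B}\,[u(\alpha,\theta)-u(a,\theta)].
\]
Let $h\in\CC$ be state independent, equal to $0$ at $a$ and to $1$ on $F$. Then $\phi_{a,F,B}(u+th)=\phi_{a,F,B}(u)+t$, so the zero set of $\phi_{a,F,B}$ is shy. This zero set contains $u$ whenever $a$ is a best response to a belief in $\Delta B$ and some $\alpha\in\Delta F$ has $u(\alpha,\cdot)\geq u(a,\cdot)$ on $B$.

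A global defect therefore puts $u$ in such a zero set, with $B=\Theta$ and $F=\{b:d(a,b)\geq1/n\}$ for some $n$. If $A$ is countable, there are only countably many of these sets.

Next, let $A$ be finite and let $(a,\mu,\alpha)$ be a defect. By Carath\'eodory's theorem, some belief on a finite set $B\subseteq\supp\mu$ gives every action the same expected payoff as $\mu$ does. Hence $\phi_{a,A\setminus\{a\},B}(u)=0$. If $\Theta$ is countable, there are only countably many such pairs $(a,B)$.

(b) The conditions that $d(a,\supp\alpha)\geq1/n$, and that $u(\alpha,\cdot)\geq u(a,\cdot)$ on $\supp\mu$, can be written as
\[
\int\big(\tfrac1n-d(a,\cdot)\big)_+\dd\alpha=0
\qquad\text{and}\qquad
\int\big(u(a,\cdot)-u(\alpha,\cdot)\big)_+\dd\mu=0.
\]
Both are closed conditions on $(u,a,\mu,\alpha)$. So are the best-response condition and the global inequality. Since $A\times\Delta\Theta\times\Delta A$ is compact, projecting onto $\CC$ and taking the union over $n$ shows that the complements of $\GG$ and $\GG^*$ are $F_\sigma$. It remains to prove density.

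Suppose first that $A$ is finite. Then $\GG$ is dense by (a). If $\Theta$ is totally disconnected, it has finite clopen partitions of arbitrarily small mesh. So any objective is close to one that depends on the state only through such a partition. By (a), we can perturb the latter to have no defect in the finite model whose states are the cells. It then has no defect on $\Theta$ either, because a defect would project to one in the finite model.

For general $A$, fix $u\in\CC$ and $\delta>0$. Choose a finite $A'\subseteq A$ whose open $\delta$-balls cover $A$. Delete from each ball the points of $A'$ other than its center, and let $(\chi_b)_{b\in A'}$ be a continuous partition of unity subordinate to the resulting cover. For $f\in C(A'\times\Theta)$, put
\[
Ef(a,\theta)=\sum_{b\in A'}\chi_b(a)f(b,\theta)-d(a,A').
\]
Then $Ef$ extends $f$, and no action outside $A'$ is ever a best response under $Ef$. By \eqref{obs}, every (global) defect of $Ef$ is a (global) defect of $f$. Moreover, $Ef$ is close to $u$ if $\delta$ is small and $f$ is close to $u|_{A'\times\Theta}$. Density thus follows from the case of finitely many actions.
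\end{proof}

We turn to the failures of prevalence. Let $\N=\{1,2,\ldots\}$ and $c_n=(3/4)^n$, so that $\sum_kc_k=3$ and $\sum_{k>n}c_k=3c_n$. For $Z\subseteq\N$, write $Z^{<n}=\{k\in Z:k<n\}$. The following intermediate value property will produce exact ties.

\begin{lemma}\label{root}
Suppose $G\colon2^\N\to\R$ has $|G(\emptyset)+1|\leq\frac12$ and
\begin{equation}\label{tail}
\Big|G(Z)-G(Z^{<n})-\sum_{k\in Z,\,k\geq n}c_k\Big|\leq c_n\quad\text{for all }Z\subseteq\N\text{ and }n\in\N.
\end{equation}
Then $G(Z)=0$ for some $Z$.
\end{lemma}

\begin{proof}
Let $N_n=\{k\in\N:k>n\}$. We construct $Z_n\subseteq\{1,\ldots,n\}$ with $G(Z_n)\leq0\leq G(Z_n\cup N_n)$. The set $Z_0=\emptyset$ works, as $G(\N)\geq-\frac32+3-\frac34>0$. Given $Z_{n-1}$, put $Z_n=Z_{n-1}\cup\{n\}$ if $G(Z_{n-1}\cup\{n\})\leq0$; then $Z_n\cup N_n=Z_{n-1}\cup N_{n-1}$. Otherwise put $Z_n=Z_{n-1}$, and note that \eqref{tail} gives
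\[
G(Z_n\cup N_n)\geq G(Z_{n-1})+2c_n\geq G(Z_{n-1}\cup\{n\})>0.
\]
Let $Z=\bigcup_nZ_n$. By \eqref{tail}, both $G(Z)$ and $G(Z_n\cup N_n)$ lie within $5c_{n+1}$ of $G(Z_n)$. Letting $n\to\infty$ gives $G(Z)=0$.
\end{proof}

\begin{lemma}\label{negative}
The set $\UU(\mathcal P)$ is not prevalent in any of the following cases:
\begin{enumerate}[(a)]
\item $\Theta$ is uncountable, and $\mathcal P$ is the set of all priors.
\item $A$ and $\Theta$ are infinite, and $\mathcal P$ is the set of all priors.
\item $A$ is uncountable, $\Theta$ is infinite, and $\mathcal P$ is the set of full-support priors.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a nonempty compact $Y\subseteq\CC$, we construct $u$ such that $u+y\notin\UU(\mathcal P)$ for every $y\in Y$. Since $\UU(\mathcal P)$ is invariant to positive scaling, we may assume $\|y\|\leq\eta=\frac1{10}$ on $Y$. Note that $Y$ is equicontinuous.

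In each case, we choose disjoint compact sets $K_0,K_1\subseteq A$ and specify $u$ only for actions in $K=K_0\cup K_1$. To extend it, we use the theorem of \citet{Dugundji}: a continuous map from a closed subset of a metric space into a convex subset of a locally convex space extends continuously, with values in that convex set. So there is a continuous $\sigma\colon A\to\Delta K$ with $\sigma_a=\delta_a$ on $K$. Set
\[
u(a,\theta)=u(\sigma_a,\theta)-\max_{y\in Y}\|y(a,\cdot)-y(\sigma_a,\cdot)\|-d(a,K).
\]
This is a continuous extension, and $\sigma_a$ strictly dominates each $a\notin K$ under every $u+y$.

Let $u_S\colon A\to[0,1]$ be continuous and equal to $i$ on $K_i$. For a fixed $y\in Y$, let R's objective be $u+y$, and define
\[
g(\mu)=\max_{a\in K_1}(u+y)(a,\mu)-\max_{a\in K_0}(u+y)(a,\mu).
\]
Then $v=\mathbf 1_{g\geq0}$ and $w=\mathbf 1_{g>0}$.

Finally, recall that an uncountable compact metric space has a nonempty perfect subset. The usual Cantor construction therefore embeds $2^\N$ in it, with the cylinders of each level having diameters as small as we prescribe.

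\medskip\noindent\emph{Case (a).} Embed $2^\N$ in $\Theta$ by a map $Z\mapsto\theta_Z$ such that $|y(a,\theta_Z)-y(a,\theta_{Z^{<n}})|\leq\eta c_n$ for all $y,a,Z,n$. Let $K_i=\{a_i\}$ for two distinct actions. Put $u(a_0,\cdot)=0$, and let $u(a_1,\cdot)$ be a continuous extension of $\theta_Z\mapsto\sum_{k\in Z}c_k-1$. For each $y$, Lemma~\ref{root} applies to $G(Z)=g(\delta_{\theta_Z})$. If $G(Z)=0$, the prior $\delta_{\theta_Z}$ has $\hat w=0$ and $\hat v=1$.

\medskip\noindent\emph{Preliminaries for (b) and (c).} Choose distinct states $\theta_\infty,\theta_1,\theta_2,\ldots$, with $\theta_n\to\theta_\infty$ so quickly that
\[
\beta_n=\max_{y\in Y,\,a\in A}|y(a,\theta_n)-y(a,\theta_\infty)|\leq\eta c_n.
\]
Let $\eps_n=\frac1{3n(n+1)}$, so that $\sum_n\eps_n=\frac13$. Choose continuous $\xi_n\colon\Theta\to[0,1/\eps_n]$ with $\xi_n(\theta_n)=1/\eps_n$, whose supports are pairwise disjoint and miss $\theta_\infty$. Let
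\[
X=\Big\{x\in\R_+^\N:\sum_n\eps_nx_n\leq1\Big\}\supseteq[0,3]^\N.
\]
For $x\in X$, let $\mu^x$ put mass $\eps_nx_n$ on each $\theta_n$ and the remaining mass on $\theta_\infty$. Thus $\int\xi_n\dd\mu^x=x_n$, and $x\mapsto\mu^x$ is continuous on the compact product $[0,3]^\N$. Let $x^{<n}$ be $x$ with all coordinates $k\geq n$ set to zero. All $y\in Y$ and $a\in A$ satisfy
\begin{align}
|y(a,\mu^x)-y(a,\mu^{x'})|&\leq\sum_k\eps_k\beta_k|x_k-x'_k|&&\text{for }x,x'\in X,\label{lip}\\
|y(a,\mu^x)-y(a,\mu^{x^{<n}})|&\leq\sum_{k\geq n}\eps_k\beta_kx_k\leq\eta c_n&&\text{for }x\in[0,3]^\N.\label{trunc}
\end{align}

\medskip\noindent\emph{Case (b).} Choose distinct actions $a^*,b_\infty,b_1,b_2,\ldots$ with $b_n\to b_\infty$ and $\|y(b_n,\cdot)-y(b_\infty,\cdot)\|\leq\eta c_n$ for all $y\in Y$. Let $K_1=\{a^*\}$ and $K_0=\{b_\infty,b_1,b_2,\ldots\}$, and put
\[
u(a^*,\cdot)=\sum_kc_k\xi_k-1,\qquad u(b_n,\cdot)=\frac{c_n}{\eps_n}(\xi_n-1),\qquad u(b_\infty,\cdot)=0.
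\]
This function is continuous because $\sum_nc_n/\eps_n^2<\infty$. Fix $y\in Y$. Then $g(\mu^x)=L(x)-m(x)$, where
\begin{align*}
L(x)&=\sum_kc_kx_k-1+y(a^*,\mu^x)-y(b_\infty,\mu^x),\\
m_k(x)&=\frac{c_k}{\eps_k}(x_k-1)+y(b_k,\mu^x)-y(b_\infty,\mu^x),\qquad m(x)=\sup_k\,m_k(x)_+.
\end{align*}

Given $x\in X$, write $m=m(x)$ and set $x'_k=(x_k-2m\eps_k/c_k)_+$. Then $\sum_kc_k|x_k-x'_k|\leq\frac23m$. So by \eqref{lip}, passing from $x$ to $x'$ changes each $y$ term by at most $\eta m$. Hence $L(x')\geq L(x)-\frac23m-2\eta m\geq L(x)-m$. If $x'_k>0$, then $m_k(x')\leq m-2m+2\eta m\leq0$. If $x'_k=0$, then $m_k(x')\leq-c_k/\eps_k+\eta c_k<0$. Thus $m(x')=0$, which implies
\begin{equation}\label{reduce}
g(\mu^{x'})\geq g(\mu^x)\qquad\text{and}\qquad x'\in Q=\prod_k[0,1+\eta\eps_k].
\end{equation}

Let $G(Z)$ be the maximum of $g(\mu^x)$ over those $x\in Q$ that vanish off $Z$. Take any $x\in Q$. For $k<n$, \eqref{trunc} gives $|m_k(x)-m_k(x^{<n})|\leq2\eta c_n$. For $k\geq n$, we have $m_k\leq2\eta c_n$ throughout $Q$. So $|m(x)-m(x^{<n})|\leq2\eta c_n$. Applying \eqref{trunc} to $L$ as well,
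\[
\Big|g(\mu^x)-g(\mu^{x^{<n}})-\sum_{k\geq n}c_kx_k\Big|\leq4\eta c_n.
\]
Maximize separately over the coordinates below $n$ and the others. Since $\sum_{k\geq n}\eta\eps_kc_k\leq\eta c_n$, we obtain \eqref{tail} with error at most $5\eta c_n$. Also $|G(\emptyset)+1|\leq2\eta$. So Lemma~\ref{root} gives a set $Z$ with $G(Z)=0$.

Let the prior be a belief $\mu^x$ attaining $G(Z)$. Then $v(\mu_0)=1$. By \eqref{reduce} and $x'\leq x$, we have $g\leq0$ at every belief on the closed set $\{\theta_n:n\in Z\}\cup\{\theta_\infty\}$, which contains $\supp\mu_0$. So $\hat w(\mu_0)=0$.

\medskip\noindent\emph{Case (c).} Let $K_0$ and $K_1$ be disjoint copies of $2^\N$ in $A$, and write their elements as $(i,J)$ with $i\in\{0,1\}$ and $J\subseteq\N$. Choose the copies so that every $y\in Y$ has
\begin{equation}\label{cyl}
\|y((i,J),\cdot)-y((i,J'),\cdot)\|\leq\eta c_n\quad\text{whenever }J^{<n}=(J')^{<n}.
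\end{equation}
Each state has $\xi(\theta)=(\xi_n(\theta))_n\in X$, and the series
\[
y(a,\mu^{\xi(\theta)})=y(a,\theta_\infty)+\sum_n\eps_n\xi_n(\theta)\,[y(a,\theta_n)-y(a,\theta_\infty)]
\]
converges uniformly in $(y,a,\theta)$. Therefore $\omega(\theta)=\max_{y\in Y,\,a\in A}|y(a,\theta)-y(a,\mu^{\xi(\theta)})|$ is continuous. It vanishes at $\theta_\infty$ and at every $\theta_n$. Define the continuous functions
\[
\pi=2\omega+2\sum_n\eps_n\beta_n\xi_n,\qquad
u((i,J),\cdot)=\sum_{n\in J}c_n(\xi_n-2+i)-i(1+\pi).
\]
Fix $y\in Y$. Comparing the gain from adding or removing $n$ with the bound \eqref{cyl} shows that, at any belief $\mu$ and for either $i$,
\begin{equation}\label{forced}
\text{every maximizer $(i,J)$ in $K_i$ has }
\begin{cases}n\notin J&\text{if }\int\xi_n\dd\mu\leq\frac12,\\ n\in J&\text{if }\int\xi_n\dd\mu\geq3.\end{cases}
\end{equation}

\emph{Step 1: rounding a belief.} Given $\mu\in\Delta\Theta$, let $x_n=\int\xi_n\dd\mu$. Put $\tilde x_n=0$ if $x_n\leq\frac12$, and $\tilde x_n=\min\{x_n,3\}$ otherwise. We claim that
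\begin{equation}\label{round}
g(\mu)\leq g(\mu^{\tilde x}).
\end{equation}
By \eqref{forced}, at both beliefs we may restrict attention to sets $J$ that omit every $n$ with $x_n\leq\frac12$ and contain every $n$ with $x_n\geq3$. For such $J$, passing from $\mu$ to $\mu^{\tilde x}$ changes the expectation of $\sum_{n\in J}c_n\xi_n$ by an amount independent of $(i,J)$. Since $\mu^x=\int\mu^{\xi(\theta)}\dd\mu(\theta)$, the definition of $\omega$ and \eqref{lip} show that the expectation of each $y(a,\cdot)$ changes by at most
\[
e=\int\omega\dd\mu+\sum_n\eps_n\beta_n(x_n-\tilde x_n).
\]
Finally, the expectation of $\pi$, which is charged only to actions in $K_1$, falls by exactly $2e$. This proves \eqref{round}.

\emph{Step 2: finding a tie.} Let $G(Z)$ be the maximum of $g(\mu^x)$ over those $x\in[0,3]^\N$ that vanish off $Z$. For $x\in[0,3]^\N$, \eqref{trunc} and \eqref{cyl} give
\[
\Big|(u+y)\big((i,J),\mu^x\big)-(u+y)\big((i,J^{<n}),\mu^{x^{<n}}\big)-\sum_{k\in J,\,k\geq n}c_k(x_k-2+i)\Big|\leq4\eta c_n,
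\]
where $y$ and $\pi$ each contribute at most $2\eta c_n$. Maximize over $J$, noting from \eqref{forced} that maximizers at $\mu^{x^{<n}}$ have $J=J^{<n}$. Subtracting the result for $i=0$ from that for $i=1$ yields
\[
\Big|g(\mu^x)-g(\mu^{x^{<n}})-\sum_{k\geq n}c_k\big[(x_k-1)_+-(x_k-2)_+\big]\Big|\leq8\eta c_n\leq c_n.
\]
The bracketed term vanishes at $x_k=0$ and has maximum $1$ on $[0,3]$. Maximizing over $x$ therefore gives \eqref{tail}. As $|G(\emptyset)+1|\leq2\eta$, Lemma~\ref{root} gives a set $Z$ with $G(Z)=0$. Let $\bar\mu$ be a belief attaining $G(Z)$, so that $v(\bar\mu)=1$.

\emph{Step 3: choosing the prior.} Let $P=2\sum_{n\notin Z}\xi_n$. This nonnegative Borel function is finite everywhere, because the $\xi_n$ have disjoint supports, and it has $\int P\dd\bar\mu=0$. If $\int P\dd\mu<1$, then $\tilde x$ vanishes off $Z$, so \eqref{round} gives $g(\mu)\leq0$ and $w(\mu)=0$. Since $w\leq1$, it follows that
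\[
w(\mu)\leq\int P\dd\mu\quad\text{for all }\mu\in\Delta\Theta.
\]
Take a dense sequence $(\tau_j)$ in $\Theta$, and let $\nu$ be the belief proportional to $\sum_j2^{-j}(1+P(\tau_j))^{-1}\delta_{\tau_j}$. Then $\nu$ has full support and $\int P\dd\nu<\infty$. For small $t>0$, the full-support prior $\mu_0=(1-t)\bar\mu+t\nu$ has
\[
\hat w(\mu_0)\leq\int P\dd\mu_0=t\int P\dd\nu<1-t\leq\hat v(\mu_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Lemma~\ref{oneprior} gives the first row. Lemma~\ref{defects} gives every positive claim in the other rows except prevalence for finite $\Theta$. In that case, Lemma~\ref{oneprior} yields a prevalent set of R objectives for which $\hat v=\hat w$ at all priors with rational coordinates, for all $u_S$. The functions $\hat v$ and $\hat w$ are concave, and so are continuous on the relative interior of each face of $\Delta\Theta$. They therefore agree at every prior.

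Lemma~\ref{negative} shows that the conditions in the last column are necessary. It remains to show that $\UU(\Delta\Theta)$ is not residual if $\Theta$ has a connected subset $B$ containing two distinct states $\theta_0,\theta_1$. Choose a continuous $\psi\colon\Theta\to[0,1]$ with $\psi(\theta_i)=i$. Choose continuous $\chi_0,\chi_1\colon A\to[0,1]$, each with maximum $1$, that have disjoint supports $K_0,K_1$. Put
\[
u(a,\theta)=\chi_0(a)[2-\psi(\theta)]+\chi_1(a)[1+\psi(\theta)],
\]
and suppose $\|u_R-u\|<\frac12$. In each state, all of R's best responses lie in $K_0\cup K_1$. The continuous function $\theta\mapsto\max_{K_1}u_R(\cdot,\theta)-\max_{K_0}u_R(\cdot,\theta)$ is negative at $\theta_0$ and positive at $\theta_1$, so it vanishes at some $\theta\in B$. With the prior $\delta_\theta$ and an S objective equal to $i$ on $K_i$, the equilibrium payoff set is $[0,1]$. Hence $\UU(\Delta\Theta)$ misses an open ball, and is not residual.
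\end{proof}

\end{document}
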